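\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\VCcof}{VCcof}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Cofinal VC-classes by restriction to a generic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Neria, Kaplan and Peterzil on the
least VC-dimension of a cofinal family $\Ff\subseteq[\kappa]^{<\theta}$. Its
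hardest part is the consistency of a cofinal family of finite subsets of
$\omega_n$ of VC-dimension $n+1$. We deduce this from the easy case of
countable sets, by restricting to a generic set which meets every countable set
of the ground model in a finite set. No ordering systems are needed, and one
model works for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\leq\theta\leq\kappa$ be infinite cardinals, and let $\Ff$ be a
family of subsets of $\kappa$ of size less than $\theta$. The family is
\emph{$\lambda$-cofinal} if each subset of $\kappa$ of size less than $\lambda$
has a superset in $\Ff$. When $\kappa$ is much larger than $\theta$, this forces
$\Ff$ to shatter large finite sets, and one would like to know how large.

\begin{que}\label{que:main}
How small can the VC-dimension of a $\lambda$-cofinal
$\Ff\subseteq[\kappa]^{<\theta}$ be?
\end{que}

Denote the answer by $\VCcof(\lambda,\theta,\kappa)\in\omega\cup\{\infty\}$.
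Bays, Ben-Neria, Kaplan and Simon \cite[Section 3]{BBKS} showed that
$\VCcof(\omega,\theta,\theta^{+n})\geq n+1$, and that
$\VCcof(\omega,\omega,\omega_1)=2$. Question~\ref{que:main} was then posed in
general by Ben-Neria, Kaplan and Peterzil \cite{BKP}, whose main theorem
consists of the following two groups of results.

\begin{thm}[Theorem~\ref{thm:main}(\ref{it:large},\ref{it:regular},\ref{it:singular})]
If $\theta$ is regular and uncountable then
$\VCcof(\lambda,\theta,\theta^{+n})=n+1$. If $\kappa\geq\theta^{+\omega}$, or if
$\theta$ is singular and $\cof(\theta)<\lambda$, then
$\VCcof(\lambda,\theta,\kappa)=\infty$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:main}(\ref{it:omega},\ref{it:measurable})]
\label{thm:intro-con}
The equality $\VCcof(\omega,\theta,\theta^{+n})=n+1$ is consistent for
$\theta=\omega$. Relative to a measurable cardinal, it consistently holds for
all $n$ at some uncountable $\theta$ of countable cofinality.
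\end{thm}

The purpose of this paper is to prove all of this more simply. Most of the work
in \cite{BKP} goes into the case $\theta=\omega$. There one builds an
\emph{ordering system}, a nested system of well-orders of depth $n$, adjusts it
on $\omega$, adds a last layer of orders by Cohen forcing, and shows that finite
sets have finite closures in the resulting system.

Other proofs come from work on a problem of Ditor \cite{Dit}. A join-semilattice
has \emph{breadth} at most $n+1$ if among any $n+2$ elements one lies below the
join of the rest. Its principal ideals then form an $\omega$-cofinal family of
VC-dimension at most $n+1$. Ditor asked for such semilattices of size
$\theta^{+n}$ with principal ideals of size less than $\theta$. Wehrung
\cite{Weh} constructed them for regular uncountable $\theta$, and for
$\theta=\omega$, $n=2$ from Martin's axiom or a morass. Notaro constructed them
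in general from square principles \cite{Not1}, which gives
Theorem~\ref{thm:intro-con} without large cardinals. For $\theta=\omega$ he also
obtained them in the extension by $\aleph_\omega$ Cohen reals, using a
tree-indexed system of ideals \cite{Not2}. For $\theta=\omega$ these
constructions give a stronger conclusion than ours, namely a bound on the number
of lower covers.

\subsection*{A word on the proofs.}

The new step is a reduction of the case $\theta=\omega$ to the case
$\theta=\omega_1$, which removes the need to make closures finite. Restricting a
family to a subset $Y$ preserves cofinality and does not raise the VC-dimension.
So we take a cofinal family of \emph{countable} subsets of $\omega_{n+1}$ of
VC-dimension $n+1$, and force an unbounded $Y\subseteq\omega_{n+1}$ which has
finite intersection with every old countable set. The forcing is
$\aleph_2$-c.c., so only $\omega_1$ can be collapsed, and $Y$ has size at least
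$\aleph_n$ in the extension. The restriction to $Y$ is the family we want.

Since this uses nothing about how the family of countable sets was made, ordering
systems can be dropped from the uncountable case too. We use instead the familiar
club of sets closed under fixed bijections $\alpha\to|\alpha|$ and their
inverses.

The other ingredients are not new. Stepping down through such bijections goes
back to Kuratowski \cite{Kur}, and our proof of the lower bound of \cite{BBKS}
is an induction in the manner of \cite{Kur,Dit}. The forcing is of a standard
kind, a finite set together with a promise of what to avoid, as in almost
disjoint coding \cite{JS}. The two short arguments for singular $\theta$ are
those of \cite{BKP}, and we include them in full. Besides the basics of forcing,
we quote only Facts~\ref{fct:prikry} and~\ref{fct:standard}.

\section{Preliminaries and the lower bound}

\begin{defn}
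Let $\Ff$ be a family of subsets of a set $X$.
\begin{enumerate}
\item $\Ff$ is \emph{$\lambda$-cofinal} (on $X$) if each $A\subseteq X$ with
$|A|<\lambda$ has a superset in $\Ff$.
\item The \emph{restriction} of $\Ff$ to $Y\subseteq X$ is
$\Ff\res Y=\{B\cap Y:B\in\Ff\}$.
\item $\Ff$ \emph{shatters} $s\subseteq X$ if $\Ff\res s=\mathcal{P}(s)$. The
\emph{VC-dimension} $\VC(\Ff)\in\omega\cup\{\infty\}$ is the supremum of the
sizes of the finite sets shattered by $\Ff$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:basic}
Two operations on such families will be used.
\begin{enumerate}
\item\label{it:restrict} If $\Ff$ is $\lambda$-cofinal on $X$ and
$Y\subseteq X$, then $\Ff\res Y$ is $\lambda$-cofinal on $Y$. The two families
shatter the same subsets of $Y$, so $\VC(\Ff\res Y)\leq\VC(\Ff)$.
\item\label{it:absolute} Forcing adds no finite subsets of $X$. Hence a family
in the ground model keeps its VC-dimension in any forcing extension, and if it
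was $\omega$-cofinal it remains so.
\end{enumerate}
\end{rem}

The next statement is \cite[Proposition 3.3 and Remark 3.7]{BBKS}.

\begin{lem}\label{lem:lower}
Suppose $\theta$ is an infinite cardinal, $|X|\geq\theta^{+n}$ and
$\Ff\subseteq[X]^{<\theta}$ is $\omega$-cofinal. Then $\VC(\Ff)\geq n+1$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, take any $B\in\Ff$ and $x\in X\setminus B$.
Another member of $\Ff$ contains $x$, so $\{x\}$ is shattered.

Assume the lemma for $n$, let $|X|\geq\theta^{+(n+1)}$, and fix $Y\subseteq X$
of size $\theta^{+n}$. Shattering a finite set takes finitely many members of
$\Ff$. So there is $\Ff_0\subseteq\Ff$ of size at most $\theta^{+n}$ which
shatters every finite subset of $Y$ that $\Ff$ shatters. As
$|Y\cup\bigcup\Ff_0|=\theta^{+n}$, we can pick $x\in X$ outside
$Y\cup\bigcup\Ff_0$. Let $\Ff_1=\{B\in\Ff:x\in B\}$.

The family $\Ff_1\res Y$ is $\omega$-cofinal on $Y$, so it shatters some
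$s\subseteq Y$ of size $n+1$. Thus $s$ is shattered both by $\Ff_1$, whose
members contain $x$, and by $\Ff_0$, whose members omit $x$. Hence $\Ff$
shatters $s\cup\{x\}$.
\end{proof}

\section{Uncountable cardinals}

We begin with regular $\theta$, where one family serves for all $n$.

\begin{prop}\label{prop:regular}
Suppose $\theta$ is regular and uncountable. There is a $\theta$-cofinal
$\Ff\subseteq[\theta^{+\omega}]^{<\theta}$ such that
$\VC(\Ff\res\theta^{+n})\leq n+1$ for all $n<\omega$.
\end{prop}

\begin{proof}
For each $\alpha<\theta^{+\omega}$ fix a bijection
$f_\alpha:\alpha\to|\alpha|$. Let $\Ff$ consist of the sets
$B\in[\theta^{+\omega}]^{<\theta}$ such that
\begin{itemize}
\item[(a)] $B\cap\theta$ is an initial segment of $\theta$, and
\item[(b)] for all $\alpha\in B$ and $\beta<\alpha$, we have
$\beta\in B\iff f_\alpha(\beta)\in B$.
\end{itemize}
Given $A_0\in[\theta^{+\omega}]^{<\theta}$, define recursively
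\[
A_{k+1}=A_k\cup\sup(A_k\cap\theta)\cup
\bigcup_{\alpha\in A_k}\bigl(f_\alpha[A_k\cap\alpha]\cup f_\alpha^{-1}[A_k]\bigr).
\]
As $\theta$ is regular and uncountable, each $A_k$ has size less than $\theta$,
and so does $\bigcup_{k<\omega}A_k$. This union satisfies (a) and (b), so $\Ff$
is $\theta$-cofinal.

We prove the bound by induction on $n$. By (a), $\Ff\res\theta$ is a chain, so
it shatters no pair. Now assume the bound for $n$, and suppose $\Ff$ shatters a
finite nonempty $s\subseteq\theta^{+(n+1)}$. Write $\alpha=\max s$ and
$t=s\setminus\{\alpha\}$. For each $u\subseteq t$ there is $B\in\Ff$ with
$B\cap s=u\cup\{\alpha\}$, and then $B\cap f_\alpha[t]=f_\alpha[u]$ by (b). So
$\Ff$ shatters $f_\alpha[t]$, which is a subset of $\theta^{+n}$ because
$|\alpha|\leq\theta^{+n}$. Therefore $|t|\leq n+1$ and $|s|\leq n+2$.
\end{proof}

For singular $\theta$ we argue as in \cite[Section 4]{BKP}.

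\begin{prop}\label{prop:singular}
Suppose $\theta$ is singular and $\cof(\theta)<\lambda\leq\theta\leq\kappa$.
Then $\VCcof(\lambda,\theta,\kappa)=\infty$.
\end{prop}

\begin{proof}
Suppose $\Ff\subseteq[\kappa]^{<\theta}$ is $\lambda$-cofinal and
$\VC(\Ff)=n<\omega$. Let $(\mu_i:i<\cof(\theta))$ be infinite cardinals below
$\theta$ with supremum $\theta$. Since $\theta$ is a limit cardinal,
$\mu_i^{+n}<\kappa$, so by Lemma~\ref{lem:lower} the family
$\Ff\cap[\kappa]^{<\mu_i}$ is not $\omega$-cofinal. Choose a finite
$a_i\subseteq\kappa$ with no superset in it. The union of the $a_i$ has size at
most $\cof(\theta)<\lambda$, so it is contained in some $B\in\Ff$. Then
$|B|\geq\mu_i$ for every $i$, contradicting $|B|<\theta$.
\end{proof}

\begin{fct}[{\cite{Pri}, see \cite[Theorem 1.10]{Git}}]\label{fct:prikry}
If $\theta$ is measurable, there is a forcing extension with the same cardinals
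in which $\cof(\theta)=\omega$.
\end{fct}

\begin{cor}\label{cor:measurable}
In the extension of Fact~\ref{fct:prikry},
$\VCcof(\omega,\theta,\theta^{+n})=n+1$ for all $n<\omega$.
\end{cor}

\begin{proof}
In the ground model $\theta$ is regular and uncountable, so
Proposition~\ref{prop:regular} provides a family $\Ff$ there. By
Remark~\ref{rem:basic} and the preservation of cardinals, in the extension
$\Ff\res\theta^{+n}$ is an $\omega$-cofinal subfamily of
$[\theta^{+n}]^{<\theta}$ of VC-dimension at most $n+1$. Lemma~\ref{lem:lower},
applied in the extension, gives the reverse inequality.
\end{proof}

\section{Generic restrictions and finite subsets of $\omega_n$}

In this section we turn the family of countable sets given by
Proposition~\ref{prop:regular} into a family of finite sets. We need two
textbook results.

\begin{fct}[{\cite[Theorem II.1.6 and Lemma VII.6.9]{Kun}}]\label{fct:standard}
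\leavevmode
\begin{enumerate}
\item\label{it:delta} Given finite sets $(y_\xi:\xi<\omega_2)$, there are
$I\subseteq\omega_2$ of size $\aleph_2$ and a set $r$ such that
$y_\xi\cap y_\eta=r$ for all distinct $\xi,\eta\in I$.
\item\label{it:cc} After an $\aleph_2$-c.c.\ forcing, every regular cardinal
$\mu\geq\aleph_2$ of the ground model is still a regular cardinal.
\end{enumerate}
\end{fct}

\begin{defn}
Let $\Pp$ be the set of countable partial functions
$p:\omega_\omega\rightharpoonup\{0,1\}$ such that $p^{-1}(1)$ is finite. A
condition is strengthened by extending it as a function.
\end{defn}

\begin{lem}\label{lem:cc}
The forcing $\Pp$ is $\aleph_2$-c.c.
\end{lem}

\begin{proof}
Given conditions $(p_\xi:\xi<\omega_2)$, write $y_\xi=p_\xi^{-1}(1)$. By
Fact~\ref{fct:standard}(\ref{it:delta}) we may assume that
$y_\xi\cap y_\eta=r$ whenever $\xi\neq\eta$, so the sets $y_\xi\setminus r$ are
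pairwise disjoint. The set $\bigcup_{\xi<\omega_1}\dom(p_\xi)$ has size at most
$\aleph_1$, so it is disjoint from $y_\eta\setminus r$ for some
$\eta\in[\omega_1,\omega_2)$. In turn, the countable set $\dom(p_\eta)$ is
disjoint from $y_\xi\setminus r$ for some $\xi<\omega_1$. On
$\dom(p_\xi)\cap\dom(p_\eta)$, both $p_\xi$ and $p_\eta$ are now the
characteristic function of $r$. Hence $p_\xi\cup p_\eta$ is a condition
extending both.
\end{proof}

\begin{thm}\label{thm:omega}
Let $G\subseteq\Pp$ be generic over $V$. In $V[G]$ we have
$\VCcof(\omega,\omega,\omega_n)=n+1$ for all $n<\omega$.
\end{thm}

\begin{proof}
Let $Y=\bigcup_{p\in G}p^{-1}(1)$, and write $\kappa_n=(\omega_{n+1})^V$.

First, $Y\cap B$ is finite whenever $B\in V$ is a subset of $(\omega_\omega)^V$
which is countable in $V$. Indeed, any condition can be extended by zeros so
that its domain contains $B$. So some $p\in G$ has $B\subseteq\dom(p)$, and then
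$Y\cap B\subseteq p^{-1}(1)$.

Second, $|Y\cap\kappa_n|\geq\aleph_n$ holds in $V[G]$. Indeed, given
$\alpha<\kappa_n$, any condition is undefined at some point of
$[\alpha,\kappa_n)$ and can be extended by the value $1$ there. So
$Y\cap\kappa_n$ is unbounded in $\kappa_n$. In particular it is infinite, which
settles the case $n=0$. For $n\geq1$, Lemma~\ref{lem:cc} and
Fact~\ref{fct:standard}(\ref{it:cc}) show that $\kappa_1<\dots<\kappa_n$ are
uncountable regular cardinals of $V[G]$, and therefore
$|Y\cap\kappa_n|=\kappa_n\geq\aleph_n$ there.

Now let $\Ff\in V$ be given by Proposition~\ref{prop:regular} for
$\theta=\omega_1^V$. Its members are countable in $V$, and
$\VC(\Ff\res\kappa_n)\leq n+1$. In $V[G]$, choose $Z\subseteq Y\cap\kappa_n$ of
size $\aleph_n$. Then $\Ff\res Z$ consists of finite sets, and by
Remark~\ref{rem:basic} it is $\omega$-cofinal on $Z$ and has VC-dimension at
most $n+1$. Identifying $Z$ with $\omega_n$ gives
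$\VCcof(\omega,\omega,\omega_n)\leq n+1$. Lemma~\ref{lem:lower}, applied in
$V[G]$, gives equality.
\end{proof}

\section{Conclusions and a question}

We can now assemble the main theorem of \cite{BKP}. Item (\ref{it:omega}) is
stated there for one $n$ at a time.

\begin{thm}\label{thm:main}
Let $\lambda\leq\theta\leq\kappa$ be infinite cardinals.
\begin{enumerate}
\item\label{it:large} If $\kappa\geq\theta^{+\omega}$, then
$\VCcof(\lambda,\theta,\kappa)=\infty$.
\item\label{it:regular} If $\theta$ is regular and uncountable, then
$\VCcof(\lambda,\theta,\theta^{+n})=n+1$ for all $n<\omega$.
\item\label{it:omega} If ZFC is consistent, then it is consistent that
$\VCcof(\omega,\omega,\omega_n)=n+1$ for all $n<\omega$.
\item\label{it:singular} If $\theta$ is singular and $\cof(\theta)<\lambda$,
then $\VCcof(\lambda,\theta,\kappa)=\infty$.
\item\label{it:measurable} If ZFC with a measurable cardinal is consistent, then
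it is consistent that some uncountable cardinal $\theta$ of countable cofinality
has $\VCcof(\omega,\theta,\theta^{+n})=n+1$ for all $n<\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
A $\lambda$-cofinal family is $\omega$-cofinal, so Lemma~\ref{lem:lower} gives
(\ref{it:large}) and the lower bound in (\ref{it:regular}). The upper bound is
witnessed by the family $\Ff\res\theta^{+n}$ of Proposition~\ref{prop:regular},
which is $\theta$-cofinal and hence $\lambda$-cofinal. Items (\ref{it:omega}),
(\ref{it:singular}) and (\ref{it:measurable}) follow from
Theorem~\ref{thm:omega}, Proposition~\ref{prop:singular} and
Corollary~\ref{cor:measurable}, respectively.
\end{proof}

Notaro \cite[Theorem A]{Not3} has shown that, relative to a Mahlo cardinal, it
is consistent that for no $n\geq2$ is there a lattice of size $\aleph_n$ and
breadth at most $n+1$ whose principal ideals are finite. So the lattice analogue
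of (\ref{it:omega}) is independent of ZFC. For arbitrary families, our argument
leaves open the following question from \cite{BBKS,BKP}.

\begin{que}
Does ZFC prove that $\VCcof(\omega,\omega,\omega_n)=n+1$ for all $n<\omega$?
\end{que}

\end{document}
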